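\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}

\title[Curvature Thresholds for the Geodesic Equation]{Sharp Curvature Thresholds for Weak Solutions\\ of the Geodesic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev regularity of the Riemann curvature which makes the geodesic equation of an $L^q$ connection, $q>n$, uniquely solvable. For connections with bounded torsion, curvature in $W^{s,m}$ guarantees uniqueness for all initial data if and only if $sm\geq n-1$. The theorem of Reintjes and Temple requires $s=1$ and $m>n$. No derivative is needed when the curvature is bounded, or when $\exp(c|\Riem|^{1/2})$ is integrable, and the power $1/2$ is optimal. Curvature in $L^p$, $p>n-1$, already gives existence for all data and uniqueness for almost all data, and every smooth approximation which respects the bounds produces weak solutions in the limit. This last property fails at $p=n-1$. When connection and curvature are both bounded the geodesic flow is Lipschitz continuous, although there may be no coordinates in which the connection is. No metric is assumed, so the results hold in every signature.
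\end{abstract}

\maketitle

\section{Introduction} \label{Sec_intro}

We give sharp conditions on the curvature of a connection $\Gamma$ for unique solvability of the initial value problem
\beq \label{geo}
\begin{cases}
\ddot\gamma^\mu + \Gamma^\mu_{\nu j}(\gamma)\, \dot\gamma^\nu \dot\gamma^j =0, \\
\gamma(t_0)=x_0, \quad \dot\gamma(t_0)=v_0,
\end{cases}
\eeq
on an open set $\Omega\subset\R^n$, $n\geq2$, when the components of $\Gamma$ lie only in $L^q_\loc$, $q>n$. Such components cannot be evaluated along a curve. Reintjes and Temple \cite{RT} overcame this by passing to coordinates in which $\Gamma$ has one derivative more than its curvature $\Riem(\Gamma)$, and solving \eqref{geo} there. For $\Gamma\in L^{2p}$, $p>n$, they obtained existence when $\Riem(\Gamma)\in L^p$ and uniqueness when $\Riem(\Gamma)\in W^{1,p}$. Their regularity theory was later extended to $\Gamma\in L^p$ in \cite{RT_ess}, and curvature in $W^{1,p}$ remains the hypothesis for non-branching of geodesics in the recent work \cite{KRSV} on Hawking's singularity theorem. Two problems were left open in \cite{RT}. The first concerns bounded connections with bounded curvature, the regularity of shock waves in General Relativity: can they always be made Lipschitz by a change of coordinates, and are their geodesics unique? The second is whether all mollifications which respect the curvature bounds lead to the right solutions.

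We settle both problems and lower both thresholds. The reason for the gain is that the solutions of \eqref{geo} are regular curves, so that the connection and the curvature need only be controlled after integration along such curves. The relevant dimension is therefore the codimension $n-1$ of a curve. We show that parallel transport along every regular $C^1$ curve is well defined once $\Riem(\Gamma)\in L^p$ with $p>n-1$, and that the holonomy of a small loop is bounded by an $L^p$ mean of the curvature. To compare two geodesics we cut the strip between them into small loops and add up the holonomies. This uses the curvature itself, and no modulus of continuity of the connection.

Several earlier ideas enter. That a bounded exterior derivative can replace a Lipschitz condition, by way of Stokes' theorem, is due to Hartman \cite[Ch.~V]{Hartman}. For Riemannian metrics with bounded Ricci curvature, uniqueness follows from harmonic coordinates and Osgood's theorem \cite[\S2.5]{AKKLT}. On the Sobolev scale Osgood's theorem reaches vector fields in $W^{1+n/m,m}$ \cite{Zuazua}, which would correspond to curvature in $W^{s,m}$ with $sm=n$. The extra logarithm which second order equations tolerate is known from the Vlasov--Poisson system \cite{Miot}. Our proof of almost everywhere uniqueness follows the pattern of Caravenna and Crippa \cite{CC}, who treat $W^{1,p}$ vector fields with $p$ above the dimension. For general vector fields that result fails when $p$ is below the dimension \cite{BCD}, while for geodesics we reach $p>n-1$. Our regularization is a subcritical version of Uhlenbeck's gauge theorem \cite{Uhlenbeck}; for bounds on holonomy by curvature in the smooth case see \cite{CVS}.

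The theorems of \cite{RT,RT_ess} are stated without a symmetry assumption on $\Gamma$, but some hypothesis on the torsion is needed. Torsion is a tensor, so if it is unbounded it stays unbounded in all $C^1$ coordinates, and this can occur for a flat connection (Theorem \ref{Thm_sharp}(iii)). Symmetric connections, and with them the applications to General Relativity, are not affected. For this reason we regularize by a change of frame, and we prove the regularization results which we use.

Section \ref{Sec_results} contains the statements. Section \ref{Sec_reg} constructs the regularizing frames and compares them with regularizing coordinates, and Section \ref{Sec_hol} treats parallel transport. The main proofs follow in Section \ref{Sec_proofs}, and Section \ref{Sec_bounded} is devoted to bounded curvature.

\section{Statement of results} \label{Sec_results}

\subsection{Weak solutions by change of frame}

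We regard $\Gamma=\Gamma_j\,dx^j$ as a matrix valued $1$-form, $(\Gamma_j)^\mu_\nu=\Gamma^\mu_{\nu j}$, and write $\Gamma[v]=\Gamma_jv^j$. Curvature and torsion are
\[
R=\Riem(\Gamma)=d\Gamma+\Gamma\wedge\Gamma, \qquad T^\mu=\Gamma^\mu_{\nu j}\,dx^j\wedge dx^\nu,
\]
with derivatives in the sense of distributions. Thus $T=0$ exactly when $\Gamma$ is symmetric, as is the Levi-Civita connection of any metric. Our basic assumption is
\beq \label{H}
\Gamma\in L^q_\loc(\Omega),\quad q>n, \qquad\qquad R\in L^p_\loc(\Omega),\quad p>n-1.
\eeq
Lowering exponents if necessary, we take $p<q<\infty$ in all proofs.

By a \emph{regularizing frame} on an open subset of $\Omega$ we mean a pointwise invertible matrix function $J\in W^{1,\tilde q}_\loc$, for some $\tilde q>n$, such that
\beq \label{gauge}
A = J\Gamma J^{-1}-dJ\,J^{-1}
\eeq
lies in $W^{1,\tilde p}_\loc$ for some $\tilde p>n-1$. Under \eqref{H} such frames exist near every point (Lemma \ref{Lem_frame}). Although $A$ may be unbounded, it has a locally integrable trace on every \emph{regular} curve, that is, on every $C^1$ curve with nowhere vanishing velocity (Lemma \ref{Lem_trace}). For smooth $\Gamma$ and $J$, the equation in \eqref{geo} is equivalent to
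\beq \label{frame_eqn}
\dot u+A(\gamma)[\dot\gamma]\,u=0, \qquad u=J(\gamma)\dot\gamma.
\eeq

\begin{Def} \label{Def_weak}
A weak solution of \eqref{geo} is a $C^1$ curve on an open interval, with the given initial data, which is either constant, or is regular and has the following property: near each time, in some regularizing frame, $u$ is absolutely continuous and satisfies \eqref{frame_eqn} almost everywhere. The solution is unique if any two weak solutions with these data agree wherever both are defined.
\end{Def}

The choice of frame does not matter (Lemma \ref{Lem_indep}). Wherever there are coordinates in which $\Gamma\in W^{1,p}$, $p>n$, as the definition in \cite{RT} requires, our weak solutions are the same as those of \cite{RT} (Proposition \ref{Prop_coord}). Our first theorem lowers the exponent for existence from $n$ to $n-1$, and shows that the same curvature bound gives uniqueness for almost all data.

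\begin{Thm} \label{Thm_existence}
Assume \eqref{H}.
\begin{enumerate}[(i)]
\item For every $(x_0,v_0)\in\Omega\times\R^n$, problem \eqref{geo} has a weak solution.
\item If $T\in L^\infty_\loc$, the solution is unique for Lebesgue almost every $(x_0,v_0)$.
\end{enumerate}
\end{Thm}

Our main theorem concerns uniqueness for all data. For non-integer $s$, $W^{s,m}$ denotes the Sobolev--Slobodeckij space.

\begin{Thm} \label{Thm_uniqueness}
Assume $\Gamma\in L^q_\loc(\Omega)$, $q>n$, and $T\in L^\infty_\loc(\Omega)$. Suppose that either
\begin{enumerate}[(a)]
\item $\exp(c|R|^{1/2})\in L^1_\loc(\Omega)$ for some $c>0$, or
\item $R\in W^{s,m}_\loc(\Omega)$ with $1\leq m<\infty$ and $sm\geq n-1$.
\end{enumerate}
Then \eqref{H} holds, and \eqref{geo} has a unique weak solution for every $(x_0,v_0)$.
\end{Thm}

Each of (a) and (b) is strictly weaker than the hypothesis $R\in W^{1,p}$, $p>n$, of \cite{RT}. Case (a) includes $L^\infty$ and BMO. In four dimensions, case (b) includes $W^{1,3}$ and $H^{3/2}$. Except when $(s,m)=(n-1,1)$, both cases give $R\in L^p_\loc$ for some $p>n$. For symmetric connections the theorem then holds word for word with the definition of \cite{RT}, by Proposition \ref{Prop_coord}.

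Both uniqueness statements come from a criterion which involves the curvature near one solution only. Set
\[
N_p(f;x,r)=\Big(\frac{1}{|B_r|}\int_{B_r(x)}|f|^p\Big)^{1/p},
\]
which is non-decreasing in $p$. Call $\Lambda:(0,r_0)\to[1,\infty)$ an \emph{Osgood weight} if $\Lambda$ is non-increasing, $r^{1/4}\Lambda(r)$ is non-decreasing, and
\[
\int_0^{r_0}\frac{dr}{r\Lambda(r)}=\infty.
\]
For small $r_0$, examples are $1$, $\log\frac1r$ and $\log\frac1r\,\log\log\frac1r$.

\begin{Thm} \label{Thm_criterion}
Assume \eqref{H} and $T\in L^\infty_\loc$, and let $\gamma$ be a non-constant weak solution. Suppose that for each compact interval $I_0$ in its domain there are an Osgood weight $\Lambda$ and a constant $C$ such that
\beq \label{tube}
\int_I N_p(R;\gamma(t),r)\,dt\leq C\big(\Lambda(r)+|I|\,\Lambda(r)^2\big)
\eeq
for all small $r$ and all intervals $I\subset I_0$. Then a weak solution which has the position and velocity of $\gamma$ at one time agrees with $\gamma$ wherever both are defined.
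\end{Thm}

When $\Gamma$ and $R$ are bounded we can say more, also for the forced equation
\beq \label{forced}
\ddot\gamma+\Gamma(\gamma)[\dot\gamma]\dot\gamma=K(t,\gamma,\dot\gamma).
\eeq
In this case there are regularizing frames with $A$ continuous, and weak solutions of \eqref{forced} are the classical solutions, in such frames, of \eqref{frame_eqn} with right hand side $J(\gamma)K$. A \emph{coordinate transformation} always means a $C^1$ diffeomorphism with weakly differentiable Jacobian, so that the transformation law for connections makes sense. The next theorem settles the problem in \cite[\S6]{RT}.

\begin{Thm} \label{Thm_bounded}
\begin{enumerate}[(i)]
\item Assume $\Gamma,R\in L^\infty_\loc(\Omega)$, and let $K$ be locally Lipschitz. Then the initial value problem for \eqref{forced} has a unique weak solution, and $(\gamma(t),\dot\gamma(t))$ is a locally Lipschitz function of $(x_0,v_0)$. For $K=0$, the exponential map at any $x_0$ is a bi-Lipschitz map from a neighborhood of $0$ onto a neighborhood of $x_0$.
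\item There are $C^1$ metrics with continuous curvature, Riemannian for each $n\geq2$ and Lorentzian for each $n\geq3$, whose connection is not Lipschitz in any coordinates on any open set.
\end{enumerate}
\end{Thm}

For $C^{1,1}$ metrics the bi-Lipschitz property is due to \cite{KSS,Minguzzi}. By (ii), part (i) cannot be reduced to that case. Whether bounded curvature implies the existence of $C^{1,1}$ coordinate expressions for a Riemannian metric is also asked in \cite[\S1.3]{KL}.

\subsection{Weak solutions as limits of smooth solutions}

In \cite{RT} one particular mollification, built from the regularizing coordinates, is shown to produce weak solutions. In fact every approximation which keeps the bounds \eqref{H} does so.

\begin{Thm} \label{Thm_limit}
Assume \eqref{H}. Let $\Gamma^k$ be smooth connections which converge to $\Gamma$ in distributions, with $\Gamma^k$ bounded in $L^q_\loc$ and $\Riem(\Gamma^k)$ bounded in $L^p_\loc$. Let $\gamma_k$ be the geodesic of $\Gamma^k$ with data $(x_k,v_k)\to(x_0,v_0)$, where $x_0\in\Omega$ and $v_0\neq0$. Then the $\gamma_k$ exist on a common interval around $t_0$, and every subsequence has a further subsequence which converges there in $C^1$ to a weak solution of \eqref{geo}. If that solution is unique, the whole sequence converges.
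\end{Thm}

If $\Gamma\in L^{2p}_\loc$, then $d\Gamma\in L^p_\loc$, so the theorem applies to the ordinary convolution of $\Gamma$ in the given coordinates.

\subsection{Sharpness}

The last theorem shows that the exponents in Theorems \ref{Thm_uniqueness} and \ref{Thm_limit} cannot be lowered, and that the hypothesis on the torsion cannot be omitted from Theorem \ref{Thm_uniqueness}.

\begin{Thm} \label{Thm_sharp}
For every $n\geq2$ the following exist on a ball in $\R^n$.
\begin{enumerate}[(i)]
\item Riemannian and Lorentzian metrics, in $W^{2,q}$ for all $q<\infty$, which have two different geodesics with the same data, and which satisfy $\exp(|R|^\beta)\in L^1$ for all $0<\beta<\frac12$ and $R\in W^{s,m}$ for all $s\geq0$, $1\leq m<\infty$ with $sm<n-1$.
\item Smooth symmetric connections $\Gamma^k$ which tend to $0$ in $L^q$ for all $q<\infty$, have curvatures bounded in $L^{n-1}$, and all have the same parabola as a geodesic. For $n\geq3$, there is also a symmetric connection, in $L^q$ for all $q<\infty$ and with $R\in L^{n-1}$, such that for suitable fixed data the geodesics of its mollifications exist on no common interval around $t_0$.
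\item A connection, in $L^q$ for all $q<\infty$, with $R=0$ and unbounded torsion, for which weak solutions are not unique.
\end{enumerate}
\end{Thm}

\section{Optimal regularity in frames and in coordinates} \label{Sec_reg}

From now on $f_\epsilon$ denotes the standard mollification of $f$, and matrices carry the operator norm. We use the homotopy operator of Iwaniec and Lutoborski \cite[\S4]{IL} on the unit ball $B_1$. This is a linear operator $\Po$ from $k$-forms to $(k-1)$-forms, bounded from $L^m(B_1)$ to $W^{1,m}(B_1)$ for all $1<m<\infty$, such that
\beq \label{homotopy}
\omega=d\Po\omega+\Po d\omega \qquad\text{for every $1$-form $\omega$ with } \omega,d\omega\in L^m(B_1).
\eeq

\begin{Lemma} \label{Lem_frame}
Let $n<q<\infty$ and $1<p<q$. There are $\epsilon_0,C>0$, depending only on $n,p,q$, with the following property. If $\|\Gamma\|_{L^q(B_1)}\leq\epsilon_0$ and $R\in L^p(B_1)$, then there is a matrix function $J$ such that, with $A$ given by \eqref{gauge},
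\[
|J-\Id|\leq\tfrac12, \qquad \|J\|_{W^{1,q}(B_1)}\leq C, \qquad \|A\|_{W^{1,p}(B_1)}\leq C\|R\|_{L^p(B_1)}.
\]
\end{Lemma}

\begin{proof}
Let $\eta>0$ be small and $\epsilon_0=\eta^2$. For $\|Y\|_{W^{1,q}}\leq\eta$ put $J=\Id+Y$. By Morrey's inequality $|Y|\leq C\eta\leq\frac12$, so we may define
\[
Q(Y)=J\Gamma J^{-1}+dY\,(\Id-J^{-1}).
\]
Then $\|Q(Y)\|_{L^q}\leq C\eta^2$ and $\|Q(Y)-Q(Y')\|_{L^q}\leq C\eta\|Y-Y'\|_{W^{1,q}}$. Hence $Y\mapsto\Po Q(Y)$ is a contraction of the ball of radius $\eta$. At its fixed point, $A=Q-dY=Q-d\Po Q$ and $\|A\|_{L^q}\leq C\eta$. By Lemma \ref{Lem_curv},
\[
dQ=dA=JRJ^{-1}-A\wedge A\in L^{\min(p,q/2)}.
\]
Therefore \eqref{homotopy} gives $A=\Po dA$, that is,
\beq \label{A_eqn}
A+\mathcal LA=\Po(JRJ^{-1}), \qquad\text{where}\quad \mathcal L\omega=\Po(A\wedge\omega).
\eeq
Since $q>n$, we have $W^{1,q/2}\subset L^q$, and $W^{1,p}\subset L^m$ for $\frac1m=\frac1p-\frac1q$. By H\"older's inequality $\mathcal L$ therefore has norm at most $C\eta\leq\frac12$ both on $L^q$ and on $W^{1,p}$. The left side of \eqref{A_eqn} is in $L^q$ and the right side is in $W^{1,p}$. So the series $\sum_k(-\mathcal L)^k\Po(JRJ^{-1})$ converges to $A$ in $L^q$, and converges in $W^{1,p}$ as well. This gives the last estimate.
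\end{proof}

The rescaled connection $\hat\Gamma(z)=r\Gamma(x+rz)$ and its curvature $\hat R$ satisfy
\beq \label{scaling}
\|\hat\Gamma\|_{L^q(B_1)}=r^{1-\frac nq}\|\Gamma\|_{L^q(B_r(x))}, \qquad
\|\hat R\|_{L^p(B_1)}=r^{2-\frac np}\|R\|_{L^p(B_r(x))}.
\eeq
Under \eqref{H} both powers of $r$ are positive, so Lemma \ref{Lem_frame} provides a regularizing frame on every sufficiently small ball.

Torsion enters through the vector valued $1$-form $\theta=J\,dx$. Writing \eqref{gauge} as $dJ=J\Gamma-AJ$, we obtain Cartan's structure equation
\beq \label{Cartan}
d\theta+A\wedge\theta=JT.
\eeq
If $T$ is bounded, it follows that locally
\beq \label{dtheta}
|d\theta_\epsilon|\leq C(1+|A|_\epsilon).
\eeq
Here $|A|_\epsilon$, the mollification of $|A|\in W^{1,p}$, is bounded in $W^{1,p}$.

The next proposition serves only to compare Definition \ref{Def_weak} with \cite{RT}. For symmetric connections, part (ii) is essentially the optimal regularity theorem of Reintjes and Temple, see \cite{RT_ess}.

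\begin{Prop} \label{Prop_coord}
Assume \eqref{H} with $n<p<q<\infty$.
\begin{enumerate}[(i)]
\item If the components $\Gamma_y$ of $\Gamma$ in coordinates $y$ lie in $W^{1,p}$, then the weak solutions in the domain of $y$ are exactly the curves which solve the geodesic equation classically in $y$-coordinates.
\item Such coordinates exist near a point if and only if $T\in W^{1,p}$ near that point.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) With $J=\partial y/\partial x$ the transformation law reads $dJ=J\Gamma-AJ$, where $A_j=(\Gamma_y)_\beta(y)J^\beta_j$. Hence $J\in W^{1,q}_\loc$ and $A\in W^{1,p}_\loc$. In this frame $u=\frac{d}{dt}y(\gamma)$, and \eqref{frame_eqn} is the geodesic equation in $y$-coordinates. Its classical solutions are constant or regular, because $u$ solves a linear equation with continuous coefficients.

(ii) The condition is necessary because $T$ is a tensor and $J\in W^{1,q}_\loc$. Conversely, if $T\in W^{1,p}$, then the symmetric part of $\Gamma$ also satisfies \eqref{H}, and $T$ stays in $W^{1,p}$ under $W^{2,q}$ transformations. So we may assume that $\Gamma$ is symmetric and, by \eqref{scaling}, that the point is $0$ and $\|\Gamma\|_{L^q(B_2)}$ is as small as we wish.

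Fix $\eta$ so small that all maps in $\mathcal K=\{\phi:\|\phi-{\rm id}\|_{W^{2,q}(B_1)}\leq\eta\}$ satisfy $|\phi-{\rm id}|,|D\phi-\Id|\leq\frac14$. They are uniformly bi-Lipschitz, and $\mathcal K$ is convex and compact in $C^1(\bar B_1)$. For $\phi\in\mathcal K$ solve
\[
\Delta\tilde\phi^\mu=-\sum_\alpha\Gamma^\mu_{\nu j}(\phi)\,\partial_\alpha\phi^\nu\partial_\alpha\phi^j \ \text{ in } B_1, \qquad \tilde\phi={\rm id} \ \text{ on }\partial B_1.
\]
We have $\|\Gamma\circ\phi\|_{L^q(B_1)}\leq C\|\Gamma\|_{L^q(B_2)}$, and $\phi\mapsto\Gamma\circ\phi$ is continuous into $L^q$ by density of continuous functions. By the $W^{2,q}$ estimate for the Laplacian, $\phi\mapsto\tilde\phi$ maps $\mathcal K$ continuously into itself, and Schauder's theorem gives a fixed point. In the coordinates defined by $x=\phi(y)$, the equation for $\phi$ says $\sum_\beta(\Gamma_y)^\mu_{\beta\beta}=0$. By symmetry,
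\[
\sum_\beta\partial_\beta(\Gamma_y)^\mu_{\alpha\beta}
=\sum_\beta\big(\partial_\beta(\Gamma_y)^\mu_{\beta\alpha}-\partial_\alpha(\Gamma_y)^\mu_{\beta\beta}\big),
\]
a sum of components of $d\Gamma_y$. So the divergence and the curl of $\Gamma_y$ are both bounded by $C(|R_y|+|\Gamma_y|^2)$, and $R_y\in L^p$ by Appendix \ref{App_curv}. By interior elliptic estimates, $\Gamma_y\in L^m_\loc$ with $m\geq q$ implies $\Gamma_y\in W^{1,\min(p,m/2)}_\loc$. Start with $m=q$. While $m<2n$, Sobolev's inequality lowers $\frac1m$ by at least $\frac1n-\frac1q$, and once $m\geq2n$ it gives all finite exponents. After finitely many steps $\Gamma_y\in W^{1,p}_\loc$.
\end{proof}

\section{Parallel transport and holonomy} \label{Sec_hol}

For $v\neq0$, call a $C^1$ curve $c:[a,b]\to\R^n$ a \emph{$v$-arc}, or simply an \emph{arc}, if $|\dot c-v|\leq\frac12|v|$. Regular curves are locally arcs, segments are arcs, and convex combinations of $v$-arcs are $v$-arcs. Since $v\cdot\dot c\geq\frac13|v||\dot c|$, an arc in a ball of radius $r$ has length at most $6r$. By Lemma \ref{Lem_trace}, for all arcs $c$ in a fixed ball $B$,
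\beq \label{trace}
\int_a^b|f(c)|\,|\dot c|\,dt\leq C\,{\rm length}(c)^{1-1/p}\,\|f\|_{W^{1,p}(B)}.
\eeq

A vector field $Z$ along an arc $c$ is \emph{parallel} if, locally in a regularizing frame, $u=J(c)Z$ is absolutely continuous and $\dot u+A(c)[\dot c]u=0$. This linear equation has an integrable coefficient. Its solution operator $P$, the parallel transport in the frame $J$, satisfies
\beq \label{transport}
|P^{\pm1}-\Id|\leq\exp\Big(\int_a^b\big|A(c)[\dot c]\big|\,dt\Big)-1.
\eeq

\begin{Lemma} \label{Lem_indep}
Parallel fields, and hence weak solutions, do not depend on the regularizing frame.
\end{Lemma}

\begin{proof}
Let $J,\tilde J$ be two such frames, with $A,\tilde A\in W^{1,\tilde p}_\loc$ for a common $\tilde p>n-1$. Then $G=\tilde JJ^{-1}$ is continuous and $dG=GA-\tilde AG$, so
\[
\tfrac{d}{dt}G_\epsilon(c)=(GA-\tilde AG)_\epsilon(c)[\dot c].
\]
By uniform continuity of $G$ we have $|(GA)_\epsilon-GA_\epsilon|\leq o(1)|A|_\epsilon$, and likewise for $\tilde AG$. By Lemma \ref{Lem_trace} the right hand side therefore converges in $L^1$. Hence $G(c)$ is absolutely continuous, with derivative $G(c)A(c)[\dot c]-\tilde A(c)[\dot c]G(c)$. It follows that $\tilde u=G(c)u$ solves the equation for $\tilde A$ whenever $u$ solves the equation for $A$.
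\end{proof}

If $A$ and $\tilde A$ are continuous then $G$ is $C^1$, so weak solutions of \eqref{forced} are independent of the frame too. Lemma \ref{Lem_indep} allows us to choose a new frame for each small loop, which gives the key estimate.

\begin{Lemma} \label{Lem_hol}
Assume \eqref{H} and let $\Omega'\Subset\Omega$. There are $r_1,C>0$ such that, for $x\in\Omega'$ and $r\leq r_1$, the parallel transport $H$ around any loop in $B_r(x)$ made of at most four arcs satisfies
\[
|H-\Id|\leq Cr^2N_p(R;x,r).
\]
\end{Lemma}

\begin{proof}
Rescale $B_r(x)$ to $B_1$. By \eqref{scaling}, for small $r_1$ we have $\|\hat\Gamma\|_{L^q}\leq\epsilon_0$ and $\|\hat R\|_{L^p}=|B_1|^{1/p}r^2N_p(R;x,r)\leq1$. In the frame of Lemma \ref{Lem_frame}, by \eqref{trace} and \eqref{transport}, the transport along each arc differs from $\Id$ by at most $C\|\hat R\|_{L^p}$. The same then holds for the product, and $H$ is conjugate to this product by a matrix within $\frac12$ of $\Id$.
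\end{proof}

\section{Proofs of the theorems} \label{Sec_proofs}

We take $t_0=0$ throughout.

\subsection{Existence - Proof of Theorems \ref{Thm_existence}(i) and \ref{Thm_limit}} \label{Sec_existence}

The idea is to give each approximating connection its own regularizing frame, and to obtain compactness from \eqref{trace}. Let $\Gamma^k$ be as in Theorem \ref{Thm_limit}. By \eqref{scaling} and Lemma \ref{Lem_frame}, there is a ball $B=B_\rho(x_0)\Subset\Omega$ on which the $\Gamma^k$ have frames $J_k$ with $|J_k-\Id|\leq\frac12$, with $J_k$ bounded in $W^{1,q}(B)$, and with $A_k$ bounded in $W^{1,p}(B)$. Let
\[
\V=\{(x,v):\ |x-x_0|<\rho/4,\ |v-v_0|<|v_0|/8\},
\]
and let $\gamma$ be a geodesic of $\Gamma^k$ with data in $\V$. By Lemma \ref{Lem_indep}, $u=J_k(\gamma)\dot\gamma$ satisfies
\beq \label{integral_eqn}
u(t)=u(0)-\int_0^tA_k(\gamma)[\dot\gamma]\,u\,dt'.
\eeq
Let $\tau\leq\rho/(6|v_0|)$. As long as $|t|\leq\tau$ and $\gamma$ remains a $v_0$-arc, it stays in $B_{\rho/2}(x_0)$ and $u$ is bounded. Then \eqref{trace} gives $|u(t)-u(t')|\leq C|t-t'|^{1-1/p}$. The $J_k^{-1}$ are uniformly H\"older continuous, so
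\beq \label{Holder}
|\dot\gamma(t)-\dot\gamma(t')|\leq C|t-t'|^\alpha, \qquad \alpha=\min\{1-\tfrac1p,\,1-\tfrac nq\}.
\eeq
Choose $\tau$ with $C\tau^\alpha<|v_0|/8$. Then $|\dot\gamma-v_0|<|v_0|/4$, so by continuity $\gamma$ exists on $[-\tau,\tau]$, is a $v_0$-arc there, and satisfies \eqref{Holder}. Here $\tau$ and $C$ are independent of $k$ and of the data in $\V$.

Any subsequence thus has a further one along which $\gamma_k\to\gamma$ in $C^1$, $J_k\to J$ uniformly and weakly in $W^{1,q}$, and $A_k\to A$ weakly in $W^{1,p}$. Since $\Gamma^k\to\Gamma$ weakly in $L^q$, the identity $dJ_k=J_k\Gamma^k-A_kJ_k$ passes to the limit. So $J$ is a regularizing frame for $\Gamma$, with connection form $A$. By Lemma \ref{Lem_trace}, $A_k(\gamma_k)\to A(\gamma)$ in $L^p(-\tau,\tau)$. Hence \eqref{integral_eqn} passes to the limit, and $\gamma$ is a weak solution. This proves Theorem \ref{Thm_limit}.

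For Theorem \ref{Thm_existence}(i) we may assume $v_0\neq0$, and it remains to find one admissible approximation near $x_0$. Take the frame of Lemma \ref{Lem_frame} on a small ball, and on a smaller ball $U$ around $x_0$ set
\beq \label{approx}
\Gamma^\epsilon=J_\epsilon^{-1}(A_\epsilon J_\epsilon+dJ_\epsilon).
\eeq
Then $\Gamma^\epsilon\to\Gamma$ in $L^q$. The curvature $J_\epsilon^{-1}(dA_\epsilon+A_\epsilon\wedge A_\epsilon)J_\epsilon$ is bounded in $L^p$, because $W^{1,p}\subset L^{2p}$ for $p\geq n/2$. \hfill$\Box$

\subsection{Non-branching - Proof of Theorem \ref{Thm_criterion}} \label{Sec_criterion}

We show that, on average over scales, two solutions need a time of order $1/\Lambda(r)$ to double their distance $r$. They therefore cannot separate in finite time.

Let $\gamma_1=\gamma$, and suppose that $\gamma_2$ contradicts the theorem. After an affine change of time we may assume that both curves have the same position and the same unit velocity $v$ at $t=0$, and that they agree on no interval $[0,\tau]$, $\tau>0$. Fix the frame of Lemma \ref{Lem_frame} on a small ball around $\gamma_1(0)$. Fix $\tau$ so small that both curves are $v$-arcs in this ball for $0\leq t\leq2\tau$. Put $u_i=J(\gamma_i)\dot\gamma_i$, and consider the $v$-arcs
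\[
c_\sigma=(1-\sigma)\gamma_1+\sigma\gamma_2, \qquad 0\leq\sigma\leq1.
\]
In the frame $J$, let $P(t)$ be the transport along $\gamma_1$ from time $0$ to time $t$. Let $S(t)$ be the transport along the segment from $\gamma_2(t)$ to $\gamma_1(t)$, with $S(t)=\Id$ if these points coincide. By \eqref{trace} and \eqref{transport}, $P^{\pm1}$ and $S^{\pm1}$ are bounded, and $S(t)\to\Id$ as $t\to0$. We measure the differences of position and velocity by
\[
X(t)=\Big(\int_0^1J(c_\sigma(t))\,d\sigma\Big)(\gamma_2-\gamma_1)(t), \qquad
W(t)=P(t)^{-1}\big(S(t)u_2(t)-u_1(t)\big).
\]
Then $X$ is continuous, $|X|\geq\frac12|\gamma_2-\gamma_1|$, and $W(t)\to0$ as $t\to0$. In Steps 1 and 2, $r$ is small and $[a,b]\subset[0,\tau]$ is an interval on which $|\gamma_2-\gamma_1|\leq r$.

\smallskip\noindent{\it Step 1: Velocities.}
Let $a\leq t<t'\leq b$ with $t'-t\leq r$. Let $H$ be the transport, in the frame $J$, around the loop
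\[
\gamma_1(t)\to\gamma_2(t)\to\gamma_2(t')\to\gamma_1(t')\to\gamma_1(t)
\]
formed by two segments and by pieces of the two curves. Since $u_1$ and $u_2$ are parallel,
\[
W(t')-W(t)=P(t)^{-1}(H-\Id)S(t)u_2(t).
\]
The loop lies in $B_{3r}(\gamma_1(s))$ for every $s\in[t,t+r]$. Applying Lemma \ref{Lem_hol} and averaging over $s$, we get
\[
|W(t')-W(t)|\leq Cr\int_t^{t+r}N_p(R;\gamma_1(s),3r)\,ds.
\]
Sum this over $t=a,a+r,a+2r,\dots$ and apply \eqref{tube} on $[a,b+r]$. Since $\Lambda(3r)\leq\Lambda(r)$ and $r\Lambda(r)$ is bounded, the result is
\beq \label{W_est}
|W(b)-W(a)|\leq Cr\big(\Lambda(r)+(b-a)\Lambda(r)^2\big).
\eeq

\smallskip\noindent{\it Step 2: Positions.}
For a smooth $1$-form $\omega$, Stokes' theorem for the $C^1$ map $(t,\sigma)\mapsto c_\sigma(t)$ reads
\beq \label{Stokes}
\begin{split}
\Big[\int_0^1\omega(c_\sigma)[\gamma_2-\gamma_1]\,d\sigma\Big]_{t=a}^{t=b}
={}&\int_a^b\big(\omega(\gamma_2)[\dot\gamma_2]-\omega(\gamma_1)[\dot\gamma_1]\big)\,dt\\
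&+\int_a^b\!\!\int_0^1d\omega(c_\sigma)[\dot c_\sigma,\gamma_2-\gamma_1]\,d\sigma\,dt.
\end{split}
\eeq
By \eqref{trace}, applied to each arc $c_\sigma$,
\beq \label{strip}
\int_a^b\!\!\int_0^1(1+|A|_\epsilon)(c_\sigma(t))\,d\sigma\,dt\leq C(b-a)^{1-1/p}.
\eeq
Take $\omega=\theta_\epsilon$ in \eqref{Stokes}, use \eqref{dtheta} and \eqref{strip}, and let $\epsilon\to0$. This gives
\[
|X(b)-X(a)|\leq\int_a^b|u_2-u_1|\,dt+Cr(b-a)^{1-1/p}.
\]
Now $u_2-u_1=PW+(\Id-S)u_2$. By \eqref{transport} and Lemma \ref{Lem_trace} on the segment,
\[
|S(t)-\Id|\leq Cr\liminf_{\epsilon\to0}\int_0^1|A|_\epsilon(c_\sigma(t))\,d\sigma.
\]
With Fatou's lemma and \eqref{strip} we conclude that
\beq \label{X_est}
|X(b)-X(a)|\leq C(b-a)\sup_{[a,b]}|W|+Cr(b-a)^{1-1/p}.
\eeq

\smallskip\noindent{\it Step 3: Summation over scales.}
Let $r_k=2^{-k}$ and $\Lambda_k=\Lambda(r_k)$. The definition of an Osgood weight gives
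\beq \label{weights}
\sum_k\Lambda_k^{-1}=\infty, \qquad \Lambda_j\leq2^{(j-k)/4}\Lambda_k \quad\text{for } j\geq k.
\eeq
For large $k$ let $t_k$ be the first positive time at which $|X|=r_k/2$. Then $t_k$ decreases to $0$, and $|\gamma_2-\gamma_1|\leq r_k$ on $[0,t_k]$. Put
\[
\ell_k=t_k-t_{k+1}, \qquad L_k=\sum_{j\geq k}2^{-(j-k)/2}\ell_j.
\]
Then $\ell_k\leq L_k$ and $\sum L_k\leq C\sum\ell_k<\infty$. Apply \eqref{W_est} on the intervals $[t_{j+1},t_j]$ and their subintervals. Since $W(t_j)\to0$, we obtain from \eqref{weights} that
\[
\sup_{[0,t_k]}|W|\leq C\sum_{j\geq k}r_j(\Lambda_j+\ell_j\Lambda_j^2)\leq Cr_k(\Lambda_k+L_k\Lambda_k^2).
\]
Insert this in \eqref{X_est} on $[t_{k+1},t_k]$, where $|X|$ increases by $r_k/4$. After division by $r_k$,
\[
\tfrac14\leq C\big(L_k\Lambda_k+(L_k\Lambda_k)^2\big)+C\ell_k^{1-1/p}.
\]
As $\ell_k\to0$, there is $c>0$ with $L_k\geq c/\Lambda_k$ for all large $k$. This contradicts \eqref{weights} and $\sum L_k<\infty$. \hfill$\Box$

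\subsection{Uniqueness - Proof of Theorem \ref{Thm_uniqueness}}

By Theorems \ref{Thm_existence}(i) and \ref{Thm_criterion}, it suffices to find $p>n-1$ such that $R\in L^p_\loc$ and \eqref{tube} holds, with $\Lambda(r)=\log\frac1r$, along every regular curve $\gamma:I_0\to\Omega$ with $I_0$ compact.

(a) On a compact set, the exponential series gives $\int|R|^k\leq C(2k)!\,c^{-2k}$, so $\|R\|_{L^k}\leq Ck^2$ for all integers $k\geq1$. Fix any $p>n-1$. For small $r$ and $k=\lceil\log\frac1r\rceil$,
\[
N_p(R;\gamma(t),r)\leq N_k(R;\gamma(t),r)\leq Cr^{-n/k}k^2\leq C\Lambda(r)^2.
\]

(b) Let $f$ be a component of $R$, multiplied by a cutoff function which equals $1$ near a given compact set containing the curve. Since $W^{s,m}(\R^n)\subset B^{(n-1)/m}_{m,\infty}(\R^n)$, the Littlewood--Paley decomposition $f=\sum_{j\geq0}f_j$ satisfies $\|\nabla^kf_j\|_{L^m}\leq C_k2^{jk}2^{-j(n-1)/m}$, see \cite{Triebel}. Write $\delta=2^{-j}$ and $g_j=\sum_{k=0}^{n+1}|\delta^k\nabla^kf_j|^m$. Then, by Sobolev's inequality on balls of radius $\delta$,
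\beq \label{LP}
\|g_j\|_{L^1}\leq C\delta^{n-1}, \qquad \sup_{B_\delta(x)}|f_j|^m\leq C\delta^{-n}\int_{B_\delta(x)}g_j.
\eeq
Set $\kappa=n-\frac12$ and $p=\kappa m>n-1$. By \eqref{LP},
\[
\|f_j\|_{L^p}^p\leq(\sup|f_j|^m)^{\kappa-1}\|f_j\|_{L^m}^m\leq C\delta^{n-\kappa},
\]
so $f\in L^p$. The curve is a finite union of arcs, so it spends a time at most $C\rho$ in any ball of radius $\rho$. By Fubini's theorem,
\beq \label{Fubini}
\int_{I_0}\int_{B_\rho(\gamma(t))}g_j\,dx\,dt\leq C\rho\,\delta^{n-1}.
\eeq

If $\delta\geq r$, then \eqref{LP} and \eqref{Fubini} with $\rho=\delta$ give $\int_{I_0}N_p(f_j;\gamma(t),r)^m\,dt\leq C$. There are at most $C\log\frac1r$ such indices $j$.

If $\delta<r$, put $G=\int_{B_{2r}(x)}g_j$. On $B_r(x)$ the supremum of $|f_j|^m$ is at most $C\delta^{-n}G$, and its mean is at most $Cr^{-n}G$. Hence
\[
N_p(f_j;x,r)^m\leq C(\delta^{-n}G)^{1-1/\kappa}(r^{-n}G)^{1/\kappa}=C\delta^{-n}(\delta/r)^{n/\kappa}G.
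\]
Now \eqref{Fubini} with $\rho=2r$ gives $\int_{I_0}N_p(f_j;\gamma(t),r)^m\,dt\leq C(\delta/r)^{n/\kappa-1}$. This decays geometrically in $j$, because $\kappa<n$.

By H\"older's inequality in $t$ and the triangle inequality for $N_p$, the two cases add up to $\int_{I_0}N_p(f;\gamma(t),r)\,dt\leq C\log\frac1r$. \hfill$\Box$

\subsection{Uniqueness for almost all data - Proof of Theorem \ref{Thm_existence}(ii)}

The idea is that, for almost all data, a maximal function of the curvature is integrable along some solution. Fix $(x_0,v_0)$ with $v_0\neq0$. Consider the approximations \eqref{approx} on $U$, along a sequence $\epsilon\to0$, and let $B\Subset U$, $\V$ and $\tau$ be as in Section \ref{Sec_existence}. For $\zeta\in\V$ and $|t|\leq\tau$, let $\phi^\epsilon_t(\zeta)=(\gamma^\epsilon_\zeta(t),\dot\gamma^\epsilon_\zeta(t))$ be the geodesic flow of $\Gamma^\epsilon$.

We first bound its Jacobian. By \eqref{Cartan} for $\Gamma^\epsilon$ and by \eqref{dtheta}, the torsion of $\Gamma^\epsilon$ is bounded by $C(1+|A|_\epsilon)$. Moreover $\tr\Gamma^\epsilon=\tr A_\epsilon+d\log\det J_\epsilon$. Along $\gamma=\gamma^\epsilon_\zeta$, Liouville's formula therefore gives
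\begin{align*}
\tfrac{d}{dt}\log\det D\phi^\epsilon_t
&=-\big((\Gamma^\epsilon)^\mu_{\mu j}+(\Gamma^\epsilon)^\mu_{j\mu}\big)\dot\gamma^j\\
&=-2\tfrac{d}{dt}\log\det J_\epsilon(\gamma)+O\big(1+|A|_\epsilon(\gamma)\big).
\end{align*}
By \eqref{trace}, $\det D\phi^\epsilon_t\geq c>0$, uniformly in $\epsilon$, $\zeta$ and $t$.

Choose $p_0\in(n-1,p)$ and put $M(x)=\sup_{r>0}N_{p_0}(R\,1_U;x,r)$. This function is lower semicontinuous, and lies in $L^p$ by the Hardy--Littlewood maximal theorem. The velocities are bounded, so a change of variables gives
\[
\int_\V\int_{-\tau}^\tau M(\gamma^\epsilon_\zeta(t))\,dt\,d\zeta\leq C\int_BM\,dx<\infty.
\]
By Fatou's lemma, for $\zeta$ outside a null set $E\subset\V$ the inner integral is bounded along some subsequence. By Theorem \ref{Thm_limit} a further subsequence converges to a weak solution $\gamma_\zeta$, and $\int_{-\tau}^\tau M(\gamma_\zeta)\,dt<\infty$ by lower semicontinuity. Thus \eqref{tube} holds along $\gamma_\zeta$ with exponent $p_0$ and $\Lambda=1$. By Theorem \ref{Thm_criterion}, the solution with data $\zeta\in\V\setminus E$ is unique for $|t|<\tau$.

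It remains to remove the restriction on $t$. By uniqueness, $\phi^\epsilon_t(\zeta)$ converges to $\phi_t(\zeta)=(\gamma_\zeta(t),\dot\gamma_\zeta(t))$ for $\zeta\in\V\setminus E$. For an open set $O$ we then have $\phi_t^{-1}(O)\subset\liminf_\epsilon(\phi^\epsilon_t)^{-1}(O)$, a set of measure at most $|O|/c$. So preimages of null sets under $\phi_t$ are null.

Cover $\Omega\times(\R^n\setminus\{0\})$ by countably many such sets $\V_i$, with corresponding $\tau_i$, $E_i$, $\phi_{i,t}$. Let $E_\infty$ be the union of $\bigcup_iE_i$ with all its iterated preimages under the countably many maps $\phi_{i,t}$, $t\in\mathbb Q$, $|t|<\tau_i$. This is a null set. Let $\gamma$ be a non-constant weak solution with data outside $E_\infty$. On a compact time interval containing $0$, $(\gamma,\dot\gamma)$ is covered by finitely many $\V_i$. Choose a rational $h>0$ smaller than all the corresponding $\tau_i$. By induction, the data of $\gamma$ at the times $0,\pm h,\pm2h,\dots$ in this interval lie outside $E_\infty$, and any solution with the same initial data agrees with $\gamma$ from each of these times to the next. \hfill$\Box$

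\subsection{Sharpness - Proof of Theorem \ref{Thm_sharp}}

Write $x=(z,x^n)$ with $z\in\R^{n-1}$, and work on a small ball around $0$. For small $r>0$ let
\[
h(r)=rL(\log L)^2, \qquad L=\log\tfrac1r,
\]
and let $h(0)=0$. The function $\varrho(t)=\exp(-e^{1/t})$, extended by $0$ for $t\leq0$, is smooth and solves $\dot\varrho=h(\varrho)$.

(i) The example is of the type used in \cite{HW} and \cite[\S2.5]{AKKLT}. For $\varepsilon=\pm1$ and $V(z)=h(|z|)^2$, let
\[
g=|dz|^2+\varepsilon(1-\varepsilon V)^{-1}(dx^n)^2.
\]
Its geodesic equations are
\[
\ddot z=\tfrac12\Big(\frac{\dot x^n}{1-\varepsilon V}\Big)^2\nabla V, \qquad \frac{d}{dt}\Big(\frac{\dot x^n}{1-\varepsilon V}\Big)=0.
\]
With $\dot x^n=1-\varepsilon V(z)$ they are solved both by $z=0$ and by $z=\varrho(t)e_1$. These two geodesics have the same data $(0,e_n)$, and they are timelike when $\varepsilon=-1$.

With $r=|z|$ we have $|\nabla^kV|\leq C_kr^{2-k}L^2(\log L)^4$. Hence $g\in W^{2,q}$ for all $q<\infty$, and
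\[
|\nabla^kR|\leq C_kr^{-k}L^2(\log L)^4 \qquad\text{for } r>0.
\]
For $\beta<\frac12$ this gives $|R|^\beta=o(L)$, so $\exp(|R|^\beta)$ is integrable. Next split $R=\sum R_j$ by a dyadic partition of unity in $r$. Then $\|R_j\|_{W^{s,m}}\leq Cj^32^{j(s-(n-1)/m)}$ for integer $s$, and by interpolation for all $s\geq0$. The series converges when $sm<n-1$.

(ii) A connection whose only non-zero component is $\Gamma^\mu_{nn}=\lambda$, for one value of $\mu$, is symmetric and satisfies $\Gamma\wedge\Gamma=0$. So $|R|\leq C|\nabla\lambda|$. Take first $\mu=1$ and
\[
\lambda=-\chi\big(k(z-\tfrac12(x^n)^2e_1)\big), \qquad \chi\in C_c^\infty(\R^{n-1}),\quad\chi(0)=1.
\]
These functions are uniformly bounded, their supports have measure $O(k^{1-n})$, and their gradients are $O(k)$. This gives the asserted bounds, and $\frac12t^2e_1+te_n$ is a geodesic for every $k$.

For $n\geq3$ take $\mu=n$ and $\lambda=\log\log(1/|z|)$, which lies in $W^{1,n-1}$ and in all $L^q$, $q<\infty$. The geodesic of the mollified connection with data $(0,e_n)$ is $a^{-1}\log(1+at)\,e_n$, where $a=\lambda_\epsilon(0)\to\infty$. It cannot be continued to $t=-1/a$.

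(iii) Let $E_{21}$ be the matrix which maps $e_1$ to $e_2$ and the other basis vectors to $0$. Put $J=\Id-h(|x^2|)E_{21}$ and $\Gamma=J^{-1}dJ$. The only non-zero component is $\Gamma^2_{12}=-\partial_2h(|x^2|)$, which is in all $L^q$, $q<\infty$, but unbounded. So the torsion is unbounded. In the frame $J$ we have $A=0$, so $R=0$, and every solution of $\dot\gamma=e_1+h(|\gamma^2|)e_2$ is a weak solution. Both $te_1$ and $te_1+\varrho(t)e_2$ are such solutions. \hfill$\Box$

\section{The singular case $\Gamma,\Riem(\Gamma)$ in $L^\infty$} \label{Sec_bounded}

\subsection{Lipschitz dependence - Proof of Theorem \ref{Thm_bounded}(i)}

Once the frame is chosen, the argument is of the kind introduced by Hartman \cite[Ch.~V]{Hartman}. It suffices to work on a small ball and a short time interval. Take the frame of Lemma \ref{Lem_frame} with $n<p<q$. Then $A$ is continuous and bounded, so $dJ=J\Gamma-AJ$ and $dA=JRJ^{-1}-A\wedge A$ are bounded. Thus $J^{\pm1}$ are Lipschitz, and \eqref{forced} becomes
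\[
\dot\gamma=J^{-1}(\gamma)u, \qquad \dot u=-A(\gamma)[\dot\gamma]u+F(t,\gamma,u),
\]
with $F$ locally Lipschitz. Solutions exist by Peano's theorem, on a uniform interval for bounded $v_0$.

Given two solutions, put $w=u_2-u_1$, $a_i=A(\gamma_i)[\dot\gamma_i]$, $F_i=F(t,\gamma_i,u_i)$, and, for $t\geq0$,
\[
\delta(t)=\sup_{[0,t]}|\gamma_2-\gamma_1|, \qquad m(t)=\delta(t)+\sup_{[0,t]}|w|, \qquad D(t)=\int_0^t(a_2-a_1).
\]
The equation for $\gamma$ gives $\delta(t)\leq\delta(0)+C\int_0^tm$. Formula \eqref{Stokes} with $\omega=A_\epsilon$ gives $|D(t)|\leq C\delta(t)$, since $A$ and $dA$ are bounded. Integrating $\dot w=-\dot Du_1-a_2w+F_2-F_1$ by parts, we find
\[
w(t)-w(0)=-D(t)u_1(t)+\int_0^t\big(D\dot u_1-a_2w+F_2-F_1\big).
\]
Therefore
\beq \label{Gronwall}
\delta(t)+|w(t)-w(0)|\leq C\delta(0)+C\int_0^tm.
\eeq
Gronwall's inequality yields $m(t)\leq Cm(0)$, and the same holds backward in time. Since $J^{\pm1}$ are Lipschitz, this proves uniqueness and Lipschitz dependence.

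Now let $K=0$, and let both solutions start at $x_0$ with velocities $|v_i|\leq1$. By \eqref{Gronwall}, $\delta(t)+|w(t)-w(0)|\leq Ct|v_2-v_1|$. Hence $|\dot\gamma_2-\dot\gamma_1-(v_2-v_1)|\leq Ct|v_2-v_1|$. By uniqueness $\gamma_i(t)=\exp_{x_0}(tv_i)$, so integration gives
\[
|\exp_{x_0}(tv_2)-\exp_{x_0}(tv_1)-(tv_2-tv_1)|\leq Ct\,|tv_2-tv_1|.
\]
For small $t$ the exponential map on $B_t(0)$ thus differs from the identity by a contraction, so it is bi-Lipschitz and open. \hfill$\Box$

\subsection{Absence of Lipschitz coordinates - Proof of Theorem \ref{Thm_bounded}(ii)}

The idea is that a Lipschitz connection on a surface provides a Lipschitz primitive of the curvature form. Such primitives need not exist, as Preiss \cite{Preiss} and McMullen \cite{McMullen} showed. We first derive the local form of their result which we need.

By Ornstein's theorem \cite{Ornstein}, $\|\partial_1\partial_2\psi\|_{L^1}$ is not bounded by any constant times $\|\partial_1^2\psi\|_{L^1}+\|\partial_2^2\psi\|_{L^1}$ on $C_c^\infty(\R^2)$. By scaling, every disc $D'$ in the unit disc $D$ supports test functions $\psi_k$ with $\|\partial_1^2\psi_k\|_{L^1}+\|\partial_2^2\psi_k\|_{L^1}=1$ and $\|\partial_1\partial_2\psi_k\|_{L^1}\to\infty$. If $f=\partial_1\omega_2-\partial_2\omega_1$ on $D'$ with $\omega$ Lipschitz, then
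\[
\int f\,\partial_1\partial_2\psi_k=\int\big(\partial_2\omega_2\,\partial_1^2\psi_k-\partial_1\omega_1\,\partial_2^2\psi_k\big)
\]
is bounded in $k$. By the Banach--Steinhaus theorem such $f$ form a meager subset of $C^0(\bar D)$. Letting $D'$ range over discs with rational center and radius, we obtain $f\in C^0(\bar D)$ which is not the curl of a Lipschitz $1$-form on any disc.

Let $\varphi\in C^1(D)$ solve $\Delta\varphi=f$, and on $D\times\R^{n-2}$ let
\[
g=e^{2\varphi}\big((dx^1)^2+(dx^2)^2\big)+\sum_{j\geq3}\pm(dx^j)^2.
\]
The first factor has Gauss curvature $-e^{-2\varphi}f$, so $R$ is continuous. Let $O$ be the parallel tensor which rotates the first factor by a right angle and annihilates the second.

Suppose $\Gamma_y$ is Lipschitz for some coordinates $y$ on an open set, which we shrink as needed. Both $\Gamma$ and $\Gamma_y$ are bounded, so $y$ is $C^{1,1}$ by the transformation law. The $y$-components of $g$ and $O$ are then Lipschitz, and the equations $\nabla g=0$, $\nabla O=0$ show that they are $C^{1,1}$. Choose a coordinate field $b=\partial/\partial y^\alpha$ with $Ob\neq0$, and put
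\[
E_1=Ob/g(Ob,Ob)^{1/2}, \qquad E_2=OE_1, \qquad \omega=g(\nabla E_1,E_2).
\]
The $1$-form $\omega$ is Lipschitz in $y$-coordinates, and hence also in $x$-coordinates. There $E_1=e^{-\varphi}(\cos\vartheta\,\partial_1+\sin\vartheta\,\partial_2)$ with $\vartheta$ Lipschitz, so that
\[
\omega=d\vartheta-\partial_2\varphi\,dx^1+\partial_1\varphi\,dx^2.
\]
Hence $\partial_1\omega_2-\partial_2\omega_1=f$ almost everywhere. By Fubini's theorem this holds on a disc in some plane on which $x^3,\dots,x^n$ are constant, contrary to the choice of $f$. \hfill$\Box$

\appendix

\section{Traces of Sobolev functions on curves} \label{App_trace}

\begin{Lemma} \label{Lem_trace}
Let $n-1<p<\infty$, let $B$ be a ball, and let $c:[a,b]\to B$ be a $v$-arc. For $f\in W^{1,p}(B)$, the functions $f_\epsilon(c)$ converge in $L^p(a,b)$ to a limit $f(c)$, and \eqref{trace} holds with $C=C(n,p,B)$. If $f_k\to f$ weakly in $W^{1,p}(B)$, and $c_k:[a,b]\to B$ are $v$-arcs converging uniformly to $c$, then $f_k(c_k)\to f(c)$ in $L^p(a,b)$.
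\end{Lemma}

\begin{proof}
Using an extension operator, we may assume that all functions lie in $W^{1,p}(\R^n)$ and are supported in a fixed ball. Let $\xi=v/|v|$ and $\nu=1-\frac{n-1}{p}>0$. For smooth $f$ and any $\delta>0$, Morrey's inequality on the hyperplane $\Pi_s=\{\xi\cdot x=s\}$ gives
\[
\sup_{\Pi_s}|f|\leq C\big(\delta^\nu\|\nabla f\|_{L^p(\Pi_s)}+\delta^{\nu-1}\|f\|_{L^p(\Pi_s)}\big).
\]
Take the $p$-th power and integrate, substituting $s=\xi\cdot c(t)$, for which $\dot s\geq|v|/2$. We obtain
\beq \label{trace_Lp}
|v|^{1/p}\|f(c)\|_{L^p(a,b)}\leq C\big(\delta^\nu\|\nabla f\|_{L^p}+\delta^{\nu-1}\|f\|_{L^p}\big).
\eeq
So $f_\epsilon(c)$ is Cauchy for every $f\in W^{1,p}$, and the limit satisfies \eqref{trace_Lp}. H\"older's inequality and $|v|(b-a)\leq2\,{\rm length}(c)$ give \eqref{trace}.

If $f_k\to f$ weakly, then $f_k\to f$ in $L^p$ by Rellich's theorem. Apply \eqref{trace_Lp} to $f_k-f$ and $c_k$, and let first $k\to\infty$ and then $\delta\to0$. This shows $(f_k-f)(c_k)\to0$. Finally, $f(c_k)\to f(c)$ holds for smooth $f$, and hence for all $f$ by \eqref{trace_Lp} and density.
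\end{proof}

\section{Weak curvature under change of frame} \label{App_curv}

\begin{Lemma} \label{Lem_curv}
Let $n<q<\infty$, $\Gamma\in L^q_\loc$ and $R\in L^1_\loc$. Let $J\in W^{1,q}_\loc$ be pointwise invertible, and define $A$ by \eqref{gauge}. Then $dA+A\wedge A=JRJ^{-1}$ in distributions.
\end{Lemma}

\begin{proof}
For a matrix function $\psi$ supported in a fixed compact set, put
\[
\mathcal R_{ij}(\Gamma,\psi)=\int\tr\big(\Gamma_i\,\partial_j\psi-\Gamma_j\,\partial_i\psi+[\Gamma_i,\Gamma_j]\psi\big)\,dx.
\]
Since $q>n\geq2$, this is continuous in $(\Gamma,\psi)\in L^q\times W^{1,q}$. It equals $\int\tr(R_{ij}\psi)$ for smooth $\psi$ by definition of $R$, and hence for all compactly supported $\psi\in W^{1,q}$. For smooth $\Gamma$ and $J$, the classical transformation law says $\mathcal R_{ij}(A,\psi)=\mathcal R_{ij}(\Gamma,J^{-1}\psi J)$. By mollification and continuity this identity holds for the given $\Gamma$ and $J$, and its right hand side is $\int\tr(JR_{ij}J^{-1}\psi)$.
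\end{proof}

A $W^{2,q}$ coordinate transformation acts on $\Gamma$ by a pull-back of $1$-forms followed by a change of frame. Pull-back by a $C^1$ diffeomorphism commutes with $\wedge$, and with $d$ on forms with $\omega,d\omega\in L^1_\loc$. So the lemma also shows that $R$ transforms as a tensor, as in \cite[Appendix B]{RT}.

\end{document}
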